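\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\rc}{\mathrm c}
\newcommand{\rs}{\mathrm s}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

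\begin{document}

\title[The Taylor sign and entropy waves]{The Taylor sign condition decides the stability of entropy waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35L65, 35R35, 76E17, 76N10}
\keywords{compressible Euler, entropy wave, contact discontinuity, relative energy, convex integration}

\begin{abstract}
An entropy wave is a contact discontinuity of the full compressible Euler equations across which only the density and the entropy jump. Wang, Zhang and Zhao proved a priori estimates for such waves under the Taylor sign condition. Their estimates apply to flows that remain entropy waves, a property that perturbations generally destroy. We study stability in the class of all entropy solutions, for curved and moving interfaces of any strength in dimension $d\ge2$. Under the Taylor sign condition the wave is unique, and it is stable in the energy norm against arbitrary finite energy perturbations. If the sign is reversed at a single point, infinitely many bounded entropy solutions branch off from the wave at that point. Thus, when the pressure gradient does not vanish on the interface, the Taylor sign condition is necessary and sufficient for stability.
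\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

We consider the Euler equations of a polytropic gas,
\begin{equation}\label{euler}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0,\\
\p_tE+\dv\big((E+p)u\big)=0,
\end{cases}
\qquad p=\rho^\gamma e^S,\quad E=\frac12\rho|u|^2+\frac p{\gamma-1},
\end{equation}
with $\gamma>1$ and $d\geq2$. The domain $\Omega$ is the slab $\T^{d-1}\times(-1,1)$ or, more generally, a smooth bounded domain in some $\R^k\times\T^{d-k}$. Its walls are impermeable.

An \emph{entropy wave} is a piecewise regular solution $(\bar\rho,\bar u,\bar p)$ with an interface $\Gamma_t$ that moves with the gas, on which
\begin{equation}\label{RH}
\jump{\bar p}=0,\qquad\jump{\bar u}=0,\qquad\jump{\bar\rho}\neq0 .
\end{equation}
Here $\Gamma_t$ separates two regions $\Omega_t^\pm$ and $\jump f=f^+-f^-$. Let $n$ be the unit normal pointing into $\Omega^+_t$. The \emph{Taylor sign condition} is
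\begin{equation}\label{taylor}
\fa:=\jump{\p_n\bar p}>0\quad\text{on }\Gamma_t .
\end{equation}
The quantity $\fa$ does not depend on which side is called $+$.

Chen and Wang \cite{CW} raised the question of the nonlinear stability of multi-dimensional entropy waves. Wang, Zhang and Zhao \cite{WZZ} identified \eqref{taylor} as a stability condition and derived from it a priori Sobolev estimates with no loss of derivatives. They also observed that \eqref{RH} can persist only if the pressure is constant along $\Gamma_t$, and that otherwise a vortex sheet is created. So a perturbation of an entropy wave is in general not an entropy wave, and stability has to be measured in a class that allows vortex sheets, shocks and mixing zones. We use the class of weak solutions that satisfy the inequalities for the convex entropies of \eqref{euler}, and prove the following.
\begin{itemize}
\item If \eqref{taylor} holds, every entropy solution stays close to the wave for as long as the wave exists, with a Lipschitz bound in the energy norm. The perturbation is subject to no smallness, regularity or compatibility condition.
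\item If $\fa<0$ at one point, the wave is not even unique. Infinitely many bounded entropy solutions agree with it outside a cone with vertex at that point.
\end{itemize}
The precise statements are in Section \ref{sec:main}.

\subsection{History and related works}

The relative entropy method of Dafermos and DiPerna \cite{Da,Di} gives uniqueness and $L^2$ stability of Lipschitz solutions among entropy solutions. It also covers planar rarefaction waves \cite{FKV}. Serre and Vasseur \cite{SV} proved the stability of contact discontinuities of gas dynamics in one dimension. Kang, Vasseur and Wang \cite{KVW} treated the planar entropy wave in three dimensions, in a class of vanishing dissipation limits. Faile, Lacroix-Violet and Vasseur \cite{FLV} recently extended this to arbitrary density profiles. In these three works the pressure and the velocity of the wave are constant. There is then no buoyancy, and the waves satisfying \eqref{taylor} are excluded.

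In the other direction, Guo and Tice \cite{GT} proved that the compressible Rayleigh--Taylor problem with gravity is ill-posed in Sobolev spaces. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} gives non-uniqueness for planar shocks of \eqref{euler} \cite{KKMM}, and for planar vortex sheets of the barotropic system \cite{KS,Ho}. For \emph{incompressible} fluids under gravity, mixing solutions issuing from the flat Rayleigh--Taylor configuration were constructed by Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS}, and with a local energy inequality by Gebhard and Kolumb\'an \cite{GK}.

Our proofs run as follows.
\begin{itemize}
\item The usual relative entropy cannot be tested against a discontinuous temperature. We add to the relative energy a term built from Harten's entropies \cite{Ha,HLLM}. It is convex in the entropy variable and Lipschitz across $\Gamma_t$, and its flux cancels the buoyancy force on the interface. The Taylor sign makes it nonnegative. This term is a variant of the available potential energy of geophysical fluid dynamics \cite{An,HM}. Like the functional of Fischer and Hensel \cite{FH}, it weights interface errors by the distance to the interface. Generalized entropy inequalities were used for weak--strong uniqueness in \cite{BF}.
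\item When $\fa<0$, we let a dilute spray of the heavy gas drift into the light gas. This releases energy. It also radiates sound, which we compute to high order. The released energy is then spent on weak turbulence in a supersonic cone, and the turbulence absorbs all remaining errors. The last step is convex integration with the energy flux among the unknowns, as in \cite{GK,Ma}.
\end{itemize}

Sections \ref{sec:prelim} and \ref{sec:main} contain the definitions and the results. Stability is proved in Section \ref{sec:stab}, and non-uniqueness in Sections \ref{sec:spray} and \ref{sec:sub}. The appendices treat a linear transmission problem and the convex integration lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy solutions}

It is convenient to use the variables
\[
\theta=p^{1/\gamma},\qquad Y=\frac\theta\rho=e^{S/\gamma},\qquad H(\theta)=\frac{\theta^\gamma}{\gamma-1},\qquad h=H'(\theta).
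\]
Note that $h\theta=H+p$ and $\theta\nabla h=\nabla p$. The entropy $-\rho\chi(Y)$ is a convex function of the conserved variables exactly when $\chi$ is concave and nondecreasing \cite{Ha,HLLM}. We only need bounded $\chi$.

\begin{defn}\label{def:sol}
An \emph{entropy solution} on $[0,T]$ with data $(\rho,u,p)(0)$ is a measurable triple with $\rho,p\ge0$ and $\rho,E\in L^\infty(0,T;L^1(\Omega))$, also integrable at $t=0$, such that for almost every $\tau$
\begin{align}
\Big[\int_\Omega\rho\varphi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\rho(\p_t+u\cdot\nabla)\varphi,\label{w:mass}\\
\Big[\int_\Omega\rho u\cdot\boldsymbol\varphi\Big]_0^\tau&=\int_0^\tau\!\!\int_\Omega\rho u\cdot(\p_t+u\cdot\nabla)\boldsymbol\varphi+p\dv\boldsymbol\varphi,\label{w:mom}\\
\Big[\int_\Omega E\Big]_0^\tau&\le0,\label{w:en}\\
\Big[\int_\Omega\rho\chi(Y)\varphi\Big]_0^\tau&\ge\int_0^\tau\!\!\int_\Omega\rho\chi(Y)(\p_t+u\cdot\nabla)\varphi .\label{w:ent}
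\end{align}
Here $\varphi\geq0$ and $\boldsymbol\varphi$ are arbitrary Lipschitz test functions, $\boldsymbol\varphi$ is tangent to $\p\Omega$, and $\chi$ is any bounded, concave, nondecreasing function on $[0,\infty)$. Products with a factor $\rho$ are set to zero where $\rho=0$.
\end{defn}

\subsection{Entropy waves}

By an entropy wave on $[0,T]$ we mean the following. The hypersurfaces $\Gamma_t\subset\Omega$ are compact and connected, and they sweep out a $C^{1,1}$ hypersurface $\Gamma$ in space-time. On each side of $\Gamma$, the functions $\bar p,\bar u,\bar S$ belong to $W^{2,\infty}$ in space-time and solve \eqref{euler}, with $\inf\bar p>0$. The field $\bar u$ is tangent to $\p\Omega$, it transports $\Gamma_t$, and \eqref{RH} holds. By Sobolev embedding, this includes the waves considered in \cite{WZZ}.

We label the sides so that $\jump{\bar\rho}>0$. Put $D_t=\p_t+\bar u\cdot\nabla$ and $g=\nabla\bar p/\bar\rho$. Then $\bar u$ and $\bar h$ are Lipschitz in all of $[0,T]\times\Omega$, and
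\begin{equation}\label{bg}
D_t\bar u=-g,\qquad g=\bar Y\nabla\bar h,\qquad D_t\bar h=-(\gamma-1)\bar h\dv\bar u,\qquad D_t\bar Y=0 .
\end{equation}
The next observation comes from \cite{WZZ}.

\begin{lem}\label{lem:iso}
On $\Gamma$, the field $g$ is continuous and $\bar h=h_\Gamma(t)$ depends on time only. Moreover
\[
g=\frac{\fa}{\jump{\bar\rho}}\,n,\qquad \p_n\bar h^\pm=\frac{\fa}{\jump{\bar\rho}\,\bar Y^\pm},\qquad \bar Y^->\bar Y^+ .
\]
\end{lem}

\begin{proof}
The derivative $D_t$ is tangent to $\Gamma$, so $\jump g=-D_t\jump{\bar u}=0$. Hence $\jump{\nabla\bar p}=\jump{\bar\rho}g$. The left side is normal to $\Gamma_t$, because $\jump{\bar p}=0$. So $g$ is normal, and $\bar p$ is constant on the connected set $\Gamma_t$. The rest follows from \eqref{bg} and $\bar Y=\bar\theta/\bar\rho$.
\end{proof}

\subsection{Notations}

We write $\sigma=\pm1$ in $\Omega^\pm_t$. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants may depend on the wave. A function is \emph{piecewise} smooth if it is smooth up to the interface from each side.

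\section{Reformulation and main results}\label{sec:main}

\subsection{The relative energy}

Let $\delta$ solve $D_t\delta=0$ with $\delta(0,x)=\dist(x,\Gamma_0)$. The flow of $\bar u$ is bi-Lipschitz, so $\delta$ is Lipschitz and $\delta\asymp\dist(x,\Gamma_t)$. In the same way, transport a positive Lipschitz extension of $\bar Y^--\bar Y^+$ from $\Gamma_0$. This gives a Lipschitz function $\beta$ with
\[
\inf\beta>0,\qquad D_t\beta=0,\qquad\beta=\bar Y^--\bar Y^+\ \text{ on }\Gamma .
\]
With a large constant $A$, fixed in Lemma \ref{lem:psi}, define
\begin{gather}
\psi=\sigma(\bar h-h_\Gamma)+A\delta^2,\qquad B(y,h)=\tfrac12y^2-\tfrac12(y-h)_+^2,\notag\\
G(Y,t,x)=\min_{0\le s\le1}\Big\{s\beta\psi+B\big(Y-\bar Y-\sigma s\beta,\ \bar h\big)\Big\}.\label{G}
\end{gather}
The parameter $s$ describes how much gas from the other side is present, and $s\beta\psi$ is the work needed to bring it there. The relative energy of an entropy solution is
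\begin{equation}\label{relE}
\cE(t)=\int_\Omega\frac12\rho|u-\bar u|^2+\Big(H(\theta)-\bar h\rho Y+\bar p\Big)+\rho\,G(Y,t,x)\,dx .
\end{equation}
Where $\rho>0$, the middle term equals $H(\theta)-H(\bar\theta)-H'(\bar\theta)(\theta-\bar\theta)\ge0$. Where $\rho=0$, it is at least $\bar p$.

\subsection{Main results}

\begin{thm}[Stability]\label{thm:A}
Let $(\bar\rho,\bar u,\bar p)$ be an entropy wave on $[0,T]$ with $\fa>0$ on $\Gamma$. There is a constant $C$, depending only on the wave, such that every entropy solution satisfies
\begin{equation}\label{stab}
\cE(t)\le e^{Ct}\cE(0)\qquad\text{for almost every }t\in[0,T].
\end{equation}
In particular:
\begin{enumerate}
\item The wave is the only entropy solution with its initial data.
\item If $M^{-1}\le\rho,p\le M$, then for almost every $t$
\[
\|(p-\bar p,u-\bar u)(t)\|_{L^2}^2+\int_\Omega\dist(x,\Gamma_t)|S-\bar S|^2dx+\|(S-\bar S)(t)\|_{L^2}^4
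\le C_M\|(p-\bar p,u-\bar u,S-\bar S)(0)\|_{L^2}^2 .
\]
\end{enumerate}
\end{thm}

\begin{thm}[Non-uniqueness]\label{thm:B}
Let $(\bar\rho,\bar u,\bar p)$ be an entropy wave on $[0,T]$. Suppose that $\fa(t_0,x_0)<0$ at a point of $\Gamma$ with $0\le t_0<T$, near which $\Gamma$ is $C^\infty$ and the wave is piecewise $C^\infty$. Then there are $L,\tau>0$ and infinitely many entropy solutions on $[0,t_0+\tau]$, with the same initial data as the wave, such that:
\begin{enumerate}
\item they coincide with the wave outside the cone $\{|x-x_0|\le L(t-t_0)\}$;
\item $\rho,\rho^{-1},p,p^{-1}$ and $u$ are bounded;
\item all three conservation laws \eqref{euler} hold in the sense of distributions;
\item $\p_t(\rho\chi(Y))+\dv(\rho\chi(Y)u)\ge0$ for every smooth nondecreasing $\chi$, concave or not.
\end{enumerate}
\end{thm}

If $\nabla\bar p\ne0$ on $\Gamma$, then $\fa$ has one sign by Lemma \ref{lem:iso}. This gives the criterion.

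\begin{cor}
For a piecewise $C^\infty$ entropy wave with smooth interface on which $\nabla\bar p\neq0$, the following are equivalent: the Taylor sign condition; uniqueness among entropy solutions on every interval $[0,T']\subset[0,T]$; uniqueness among bounded entropy solutions on every such interval.
\end{cor}

\begin{rem}
Both cases occur. Take a gas in steady rigid rotation in a disc, or in a disc times $\T^{d-2}$. Let its entropy be constant on each side of a concentric circle, and let $\p_r\bar p=\bar\rho r$. The flow is stable if the density jumps upwards in the outward direction, and it is non-unique if the density jumps downwards.
\end{rem}

\begin{rem}
Theorem \ref{thm:A} uses the whole family \eqref{w:ent}, and we make no claim for solutions that satisfy the physical entropy inequality alone. Like other weak--strong estimates, it does not assert that perturbed solutions exist. Remark \ref{rem:visc} extends it to viscous approximations. The borderline case, where $\fa\ge0$ has zeros, is settled here only under the additional condition of Remark \ref{rem:deg}.
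\end{rem}

\section{Relative energy estimates}\label{sec:stab}

\subsection{The potential energy}

The Taylor sign condition is used only in the following lemma.

\begin{lem}\label{lem:psi}
If $\fa>0$ on $\Gamma$ and $A$ is large, then $\psi$ is Lipschitz, $\psi\asymp\dist(x,\Gamma_t)$, and almost everywhere
\begin{equation}\label{psi}
D_t\psi\le C\psi,\qquad|\nabla\psi-\sigma\nabla\bar h|^2\le C\psi .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:iso}, $\bar h-h_\Gamma$ vanishes on $\Gamma$ and has a positive normal derivative on both sides. Taylor's formula gives $\sigma(\bar h-h_\Gamma)\ge c\delta-C\delta^2$. So $\psi\asymp\delta$ when $A$ is large. By \eqref{bg}, the function $D_t\psi=\sigma D_t(\bar h-h_\Gamma)$ is Lipschitz on each side. It vanishes on $\Gamma$, so it is $O(\delta)$. Finally, $\nabla\psi-\sigma\nabla\bar h=2A\delta\nabla\delta$.
\end{proof}

\begin{lem}\label{lem:eta}
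The function $\eta(Y,t,x)=\bar hY-G(Y,t,x)$ is bounded, concave and nondecreasing in $Y\ge0$. It is Lipschitz in $(t,x)\in[0,T]\times\Omega$, uniformly in $Y$. For each $Y$ and almost every $(t,x)$,
\begin{equation}\label{eta}
|\nabla\eta-g|^2\le CG,\qquad D_t\eta\ge YD_t\bar h-CG ,
\end{equation}
where derivatives are taken at fixed $Y$, and $C$ does not depend on $Y$.
\end{lem}

\begin{proof}
The function $B$ is $C^1$ and convex in $y$, with
\begin{equation}\label{Bid}
B_y=\min(y,h),\qquad B_h=(y-h)_+,\qquad B_y+B_h=y,\qquad B=\tfrac12B_y^2+hB_h .
\end{equation}
Let $\ell(s,Y,t,x)$ be the expression in braces in \eqref{G}. It is jointly convex in $(s,Y)$, so $G$ is convex in $Y$. Also $\p_Y\ell\le\bar h$, with equality for $Y\ge\bar Y+\beta+\bar h$. Hence $\eta$ is concave, nondecreasing, and constant for large $Y$.

For $Y\geq0$ the quantities $B_y$ and $Y-B_h=\bar Y+\sigma s\beta+B_y$ are bounded. So $\bar hY-\ell$ is Lipschitz on each side of $\Gamma$, uniformly in $(s,Y)$, and the same is true of $\eta$. On $\Gamma$ we have $\psi=0$, and the two traces of $G$ are
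\[
\min_{s}B(Y-\bar Y^+-s\beta,\bar h)\qquad\text{and}\qquad\min_sB(Y-\bar Y^-+s\beta,\bar h).
\]
They agree, because $\bar Y^-=\bar Y^++\beta$. Thus $\eta$ is Lipschitz across $\Gamma$.

Fix $Y$ and a point off $\Gamma$ at which $G,\beta,\psi$ are differentiable. Let $s$ be a minimizer there. The function $\ell(s,Y,\cdot)-G(Y,\cdot)$ is nonnegative and vanishes at that point, so $G$ and $\ell$ have the same derivatives there. By \eqref{bg} and \eqref{Bid},
\begin{align*}
g-\nabla\eta=\nabla G-(Y-\bar Y)\nabla\bar h
&=s\beta(\nabla\psi-\sigma\nabla\bar h)+s\psi\nabla\beta-B_y\big(\nabla\bar Y+\sigma s\nabla\beta+\nabla\bar h\big),\\
YD_t\bar h-D_t\eta=D_tG&=s\beta D_t\psi+B_hD_t\bar h .
\end{align*}
Since $G=s\beta\psi+\frac12B_y^2+\bar hB_h$ is a sum of nonnegative terms, \eqref{eta} follows from \eqref{psi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Put $w=u-\bar u$. We first show that
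\begin{equation}\label{testeta}
-\Big[\int_\Omega\rho\,\eta(Y,t,x)\Big]_0^\tau\le\int_0^\tau\!\!\int_\Omega\rho\Big(-YD_t\bar h-w\cdot g+C\big(G+|w|^2\big)\Big).
\end{equation}
Extend $\eta$ to a neighborhood of $[0,T]\times\overline\Omega$ by composing it with a Lipschitz retraction. Let $\eta_\eps$ be its convolution in $(t,x)$ with a nonnegative mollifier $k_\eps$. Apply \eqref{w:ent} with $\chi=\eta(\cdot,t',x')$ and $\varphi=k_\eps(t-t',x-x')$, and integrate in $(t',x')$. This gives
\begin{equation}\label{moll}
-\Big[\int_\Omega\rho\eta_\eps\Big]_0^\tau\le-\int_0^\tau\!\!\int_\Omega\rho\,(D_t+w\cdot\nabla)\eta_\eps .
\end{equation}
For each fixed $Y\ge 0$ and $w\in\R^d$, \eqref{eta} gives
\[
-(D_t+w\cdot\nabla)\eta\le-YD_t\bar h-w\cdot g+C(G+|w|^2)\quad\text{almost everywhere}.
\]
Convolve this with $k_\eps$. The right side is continuous off $\Gamma$, and the commutator of the convolution with $\bar u\cdot\nabla$ is $O(\eps)$. So the upper limit of $-(D_t+w\cdot\nabla)\eta_\eps$ obeys the same bound, at every interior point off $\Gamma$ and for all $Y,w$. The integrand in \eqref{moll} is dominated by $C\rho(1+|u|)$. Fatou's lemma now gives \eqref{testeta}.

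Next test \eqref{w:mass} with $\frac12|\bar u|^2$ and \eqref{w:mom} with $\bar u$. We also use $\frac d{dt}\int\bar p=-(\gamma-1)\int\bar p\dv\bar u$. With \eqref{w:en}, we obtain
\[
\Big[\int_\Omega\frac12\rho|w|^2+H(\theta)+\bar p\Big]_0^\tau\le\int_0^\tau\!\!\int_\Omega\rho w\cdot g-\rho w\otimes w:\nabla\bar u-(\gamma-1)\big(H(\theta)+\bar p\big)\dv\bar u .
\]
Add \eqref{testeta}. The terms $\rho w\cdot g$ cancel, and by \eqref{bg}
\[
\big[\cE\big]_0^\tau\le\int_0^\tau\!\!\int_\Omega-(\gamma-1)\big(H(\theta)-\bar h\rho Y+\bar p\big)\dv\bar u+C\rho\big(G+|w|^2\big)\le C\int_0^\tau\cE .
\]
Gronwall's inequality proves \eqref{stab}.

If the data agree, then $\cE=0$. This forces $\rho>0$, $\theta=\bar\theta$, $u=\bar u$ and $G=0$ almost everywhere. Off $\Gamma$ we have $\psi>0$, so $G=0$ means $s=0$ and $Y=\bar Y$. This proves (1).

For (2), note that $B(y,\bar h)\asymp y^2$ for bounded $y$. Taking $s=0$ gives $G\le\frac12|Y-\bar Y|^2$. For the minimizing $s$ we have $|Y-\bar Y|^2\lesssim B+s$, so $\psi|Y-\bar Y|^2\lesssim G$. This bounds the first two terms in (2). Splitting $\Omega$ at distance $r$ from $\Gamma_t$ gives $\|S-\bar S\|^2_{L^2}\lesssim r+\cE/r$ for every $r>0$, which bounds the third. \qed

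\begin{rem}\label{rem:visc}
Suppose that $\dv\mathbb S$ is added to the right side of the momentum equation, and $\nu^{-1}\int_0^\tau\!\int|\mathbb S|^2$ to the left side of \eqref{w:en}. The only new terms in the proof are $\mathbb S:\nabla\bar u-\nu^{-1}|\mathbb S|^2\le\frac\nu4|\nabla\bar u|^2$. Hence $\cE(t)\le e^{Ct}(\cE(0)+C\nu)$. This gives the inviscid limit to the wave for finite energy solutions of the Navier--Stokes system with renormalized entropy transport and slip boundary conditions.
\end{rem}

\begin{rem}\label{rem:deg}
For a piecewise $C^3$ wave, \eqref{stab} and uniqueness remain true if $\fa\ge0$ and $D_t\fa\le C\fa$ on $\Gamma$. This includes $\fa\equiv0$. Indeed, evaluate $\fa$ at a nearest point of $\Gamma_t$. Then $\psi\gtrsim\fa\delta+\delta^2$ for large $A$. On $\Gamma$, Lemma \ref{lem:iso} gives $\p_nD_t\bar h=D_t\p_n\bar h+O(\fa)\le C\fa$. So $D_t\psi\le C(\fa\delta+\delta^2)$, and \eqref{psi} still holds.
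\end{rem}

\section{Release of energy at an unstable interface}\label{sec:spray}

We turn to Theorem \ref{thm:B}. All constructions take place near $(t_0,x_0)$. After a translation, a rotation and a Galilean change of frame, we may assume that
\[
(t_0,x_0)=(0,0),\qquad\bar u(0,0)=0,\qquad n(0,0)=e_d,\qquad\fa_0:=\fa(0,0)<0 .
\]
Time is restricted to a small interval $(0,\tau)$. The construction depends on a large integer $N$, and $K$ denotes exponents that do not depend on $N$. We call a quantity \emph{negligible} if it is $O(t^{N+10})$. In particular $O(t^{3N/2-K})$ is negligible for large $N$.

\subsection{Two-stream flows}

We superpose two streams $(\varrho_i,v_i,Y_i)$: a \emph{carrier}, $i=\rc$, and a \emph{spray}, $i=\rs$. Put $D_i=\p_t+v_i\cdot\nabla$, $w=v_\rs-v_\rc$, and
\begin{equation}\label{totals}
\begin{gathered}
\rho_0=\sum_i\varrho_i,\qquad m_0=\sum_i\varrho_iv_i,\qquad\theta_0=\sum_i\varrho_iY_i,\qquad p_0=\theta_0^\gamma,\qquad h_0=H'(\theta_0),\\
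R_0=\varrho_\rs\big(|w|^2I-w\otimes w\big)\ge0,\qquad\Sigma_0=\sum_i\varrho_iv_i\otimes v_i+R_0,\\
Q_0=\sum_i\Big(\frac12|v_i|^2+h_0Y_i\Big)\varrho_iv_i+\frac12(\tr R_0)v_\rc+R_0v_\rc .
\end{gathered}
\end{equation}
The term $R_0$ makes the stress of the spray isotropic. The defects of momentum and energy are the distributions
\[
\cF=\p_tm_0+\dv\Sigma_0+\nabla p_0,\qquad\cG=\p_t\Big(\frac12\tr\Sigma_0+H(\theta_0)\Big)+\dv Q_0 .
\]

\begin{prop}\label{prop:spray}
For large $N$ there are two streams, an interface $\tGa$, and constants $c_0,w_0>0$ with the following properties.
\begin{enumerate}
\item Outside the cone $\{|x|\le c_0t\}$, we have $\varrho_\rs=0$ and $\tGa=\Gamma$, and the carrier is the given wave. The streams are piecewise $C^1$ with bounded derivatives. At the origin, $\varrho_\rs$, $v_\rc$ and $v_\rs$ tend to $0$, $Y_\rs$ tends to $\bar Y^+$, and $\varrho_\rc,Y_\rc$ have the same one-sided limits as $\bar\rho,\bar Y$. The interface $\tGa$ is transported by a Lipschitz field $v$. It is a $C^1$ graph over $\{x_d=0\}$, with slope and speed tending to $0$ at the origin.
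\item On each side of $\tGa$, $\p_t\varrho_i+\dv(\varrho_iv_i)=0$ and $D_iY_i\ge0$. The spray lies below $\tGa$, and the boundary of $\{\varrho_\rs>0\}$ has measure zero. The only mass that crosses $\tGa$ is carrier from above, which becomes spray. At the crossing $Y_\rs\ge Y_\rc$.
\item $\cF$ is the sum of a piecewise continuous function and a continuous density on $\tGa$. Both are negligible.
\item $\cG=\dv q_0+\cG_0$, where $q_0=O(t^{N+5})$ and $\cG_0=O(t^{N+4})$ are supported in the cone and continuous off $\tGa$. Moreover
\begin{equation}\label{W}
\cW(t):=-\int_0^t\!\!\int\cG=(w_0+O(t))\,t^{N+d+5}.
\end{equation}
\end{enumerate}
\end{prop}

Thus the flow conserves momentum up to a negligible error, and it has the energy $\cW>0$ to spare. The proof occupies the rest of this section.

\subsection{The ansatz}

Let $x=X(t,a)$, with $a=(y,z)\in\R^{d-1}\times\R$, be Lagrangian coordinates for the wave. We choose them so that $X(0,\cdot)$ is a smooth chart with $X(0,0)=0$ and $\nabla_aX(0,0)=I$, and so that $\{\pm z>0\}$ corresponds to $\Omega^\pm_t$. The map $X$ is continuous and piecewise smooth. Put $F=\nabla_aX$ and $J=\det F$, and regard the wave as a function of $(t,a)$. Then $\bar\rho J$ and $\bar Y$ do not depend on $t$. The last row of $JF^{-1}$ involves only $\p_yX$, so it is continuous across $z=0$.

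Let $\chi_0$ be smooth on $\R^{d-1}$, positive in the open unit ball and zero elsewhere. Define
\begin{equation}\label{mu}
\mu=r^N\chi_0(y/r),\qquad r=(t^3+3z)_+^{1/3}\qquad\text{for }z\le0,
\end{equation}
and $\mu=0$ for $z>0$. For $z<0$ we have $\p_t\mu-t^2\p_z\mu=0$. The function $\mu$ is supported in the layer $\{|y|\le t,\ -t^3/3\le z\le0\}$. With $Z=(t\p_t,t\p_y,t^3\p_z)$, we have
\begin{equation}\label{mubd}
|Z^\alpha\mu|\lesssim r^N(t/r)^{3|\alpha|}\le t^N\quad\text{for }3|\alpha|<N,\qquad\int\mu\,da=c\,t^{N+d+2},\quad c>0 .
\end{equation}

Let $\xi(t,a)$ be a displacement field, to be chosen below. It will be supported in a cone $\{|a|\le c_1t\}$, and its derivatives up to order $5$ will be $O(t^{N-K})$ on each side. We require that $\zeta=JF^{-1}\xi$ satisfy
\begin{equation}\label{kin}
\jump{\zeta_z}=g_1:=-\frac1{\bar\rho^+}\int_0^ts^2\mu(s,y,0^-)\,ds\qquad\text{on }z=0,
\end{equation}
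where $\zeta_z$ is the last component of $\zeta$. Set
\[
\Xi(t,y,z)=\xi(t,y,-|z|),\qquad\Phi=X+\Xi,\qquad v=\p_t\Phi,\qquad\Pi=\bar\rho JF^{-1}(\xi-\Xi).
\]
Then $\Phi(t,\cdot)$ is bi-Lipschitz, and we let $\tGa$ be the image of $\{z=0\}$. Note that $\Pi=0$ for $z<0$. By \eqref{kin}, $\p_t\Pi_z=-t^2\mu(t,y,0^-)$ at $z=0^+$.

We define the streams in the coordinates $a$ and push them forward by $\Phi$. The carrier has density $\mathsf m=\bar\rho J-\dv_a\Pi$ and velocity $\p_t\Pi/\mathsf m$. The spray has density $\mu$ and velocity $-t^2e_z$. At the point $x=\Phi(t,a)$, this means
\[
\varrho_\rc=\frac{\mathsf m}{\det\nabla\Phi},\qquad v_\rc=v+\nabla\Phi\,\frac{\p_t\Pi}{\mathsf m},\qquad
\varrho_\rs=\frac\mu{\det\nabla\Phi},\qquad v_\rs=v-t^2\p_z\Phi .
\]
The continuity equations hold exactly, and the mass fluxes match at $z=0$. Let $Y_\rc$ solve $D_\rc Y_\rc=0$ with initial value $\bar Y$. No boundary condition is needed, because the carrier only flows out of $\{z>0\}$. The transport equation gives
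\[
Y_\rc=\bar Y-(\xi-\Xi)\cdot\nabla_x\bar Y+O(t^{2N-K})\quad\text{in }C^2 .
\]
Finally put $Y_\rs=\bar Y(y,0^+)+t^{N/2}$. Properties (1) and (2) now hold.

\subsection{The momentum defect}

Off $\tGa$ we have
\begin{equation}\label{Fbulk}
\cF=\sum_i\varrho_i\big(D_iv_i+Y_i\nabla h_0\big)+\dv R_0 .
\end{equation}
Let $j=O(t^{N+2})$ be the mass flux through $\tGa$, counted along its unit normal $\tilde n$. Below $\tGa$ we have $v_\rc=v$ and $\varrho_\rs w\otimes w+R_0=\varrho_\rs|w|^2I$. So the density of $\cF$ on $\tGa$ is
\begin{equation}\label{Fsurf}
\cF_{\tGa}=j\,(v_\rc^+-v)+\big(\jump{p_0}-\varrho_\rs|w|^2\big)\tilde n .
\end{equation}
Its first term is negligible.

In the coordinates $a$, both expressions are smooth functions of $\Xi,\Pi,\mu,Y_\rc,Y_\rs$ and their derivatives of order at most two. They vanish for the unperturbed wave. Quadratic terms are negligible, and so are the terms containing the product of $\mu$ with $t^{N/2}$. It is therefore enough to make the linear part negligible.

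To first order, each of $f=\varrho_\rc,v_\rc,p_0$ has the form $f\circ\Phi=\bar f+\Xi\cdot\nabla_x\bar f+\dot f$, with the usual Eulerian variations
\begin{equation}\label{var}
\dot\varrho=-\dv_x(\bar\rho\xi),\qquad\dot v=D_t\xi-\xi\cdot\nabla_x\bar u,\qquad
\dot p=\gamma\bar\theta^{\gamma-1}\Big(-\dv_x(\bar\theta\xi)+\frac{\mu}{J}\bar Y(y,0^+)\Big).
\end{equation}
Here $D_t$ is $\p_t$ at fixed $a$. The linear part of \eqref{Fbulk} is
\begin{equation}\label{linF}
\bar\rho\big(D_t\dot v+\dot v\cdot\nabla_x\bar u\big)-\dot\varrho\,g+\nabla_x\dot p+f_\mu ,
\end{equation}
where $f_\mu$ is a combination of $\mu$ and $t^4\nabla_a\mu$ with piecewise smooth coefficients. The linear part of the bracket in \eqref{Fsurf} is
\[
\jump{\dot p}+\fa\,\Xi\cdot n-t^4\mu|Fe_z|^2/J .
\]
On $z=0$, $\Xi\cdot n$ is a smooth multiple of $\zeta_z^-$.

Introduce an unknown $\pi$ that stands for $\dot p$. Use the last relation in \eqref{var} to eliminate $\dv_x\xi$ from $\dot\varrho$, multiply \eqref{linF} by $F^\top$, and recall that $\dv_x\xi=J^{-1}\dv_a\zeta$. We arrive at the system
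\begin{equation}\label{lin}
\begin{cases}
\mathsf G\,\p_t^2\zeta+\nabla_a\pi=L_1(\pi,\zeta,\p_t\zeta)+f_1,&z\ne0,\\
\kappa\pi+\dv_a\zeta=L_2\zeta+f_2,&z\neq0,\\
\jump{\zeta_z}=g_1,\qquad\jump\pi=\mathsf b\,\zeta_z^-+g_2,&z=0 .
\end{cases}
\end{equation}
Here $\mathsf G=\bar\rho J^{-1}F^\top F$ and $\kappa=J/(\gamma\bar p)$. The maps $L_1,L_2$ are multiplications by piecewise smooth matrices, and $\mathsf b(t,y)$ is smooth. By \eqref{mubd}, the data $f_1,f_2,g_1,g_2$ and their $Z$-derivatives of order at most $N/4$ are $O(t^N)$.

The term $\mathsf b\zeta_z^-$ carries the Rayleigh--Taylor instability, so we do not try to solve \eqref{lin} exactly. Lemma \ref{lem:lin} gives $(\zeta,\pi)$ with the support and size required above. It satisfies the last line of \eqref{lin} exactly, and the first two lines up to errors that are negligible in $C^1$. In particular $\pi-\dot p$ is negligible in $C^1$. This fixes $\xi$ and proves (3).

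\subsection{The energy defect}

Above $\tGa$, the continuity equation and $D_\rc Y_\rc=0$ give $\cG=v_\rc\cdot\cF$. Below $\tGa$, the same computation with \eqref{Fbulk} gives
\begin{equation}\label{Gbulk}
\begin{aligned}
\cG=v\cdot\cF&+\varrho_\rs w\cdot\big(D_\rs v_\rs+Y_\rs\nabla h_0\big)+h_0\varrho_\rs D_\rs Y_\rs\\
&+\tfrac12\big(\p_t\tr R_0+\dv(v\tr R_0)\big)+R_0:\nabla v .
\end{aligned}
\end{equation}
The first and third terms are negligible. The second line is supported in the layer, where it is $O(t^{N+3})$, since $|R_0|\lesssim t^4\mu$ and $t\p_t\mu=O(t^N)$. In the layer, with values of the wave taken at the origin,
\[
w=-t^2\big(e_d+O(t)\big),\qquad D_\rs v_\rs=-g+O(t),\qquad
Y_\rs\nabla h_0=\frac{\bar Y^+}{\bar Y^-}g+O(t)=\frac{\bar\rho^-}{\bar\rho^+}g+O(t).
\]
By Lemma \ref{lem:iso}, the second term of \eqref{Gbulk} is therefore
\begin{equation}\label{gain}
\frac{\fa_0}{\bar\rho^+}\,t^2\mu+O(t^3\mu).
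\end{equation}
The density of $\cG$ on $\tGa$ is
\[
v\cdot\cF_{\tGa}+j\Big(\tfrac12|v_\rc^+-v|^2-\tfrac12|w|^2+h_0^+Y_\rc^+-h_0^-Y_\rs\Big)=O(t^{N+6}),
\]
because $\jump{h_0}$ and $Y_\rc^+-Y_\rs$ are $O(t^{N/2})$.

The layer has volume $O(t^{d+2})$, and the part of $\tGa$ in the cone has area $O(t^{d-1})$. By \eqref{mubd} and \eqref{gain},
\[
\int\cG\,dx=\frac{c\,\fa_0}{\bar\rho^+}\,t^{N+d+4}+O(t^{N+d+5}).
\]
Since $\fa_0<0$, this proves \eqref{W} with $w_0>0$. This is the only use of the sign of $\fa$.

The layer has thickness $O(t^3)$. So the total variation of $\cG$ on each line parallel to $e_d$ is $O(t^{N+5})$. Take $\chi_1\in C_c^\infty(-1,1)$ with integral one, and put
\[
\cG_0=\frac1t\chi_1\Big(\frac{x_d}t\Big)\int_\R\cG\,dx_d,\qquad q_0=e_d\int_{-\infty}^{x_d}(\cG-\cG_0)\,dx_d' .
\]
After enlarging $c_0$, this proves (4) and completes the proof of Proposition \ref{prop:spray}. \qed

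\section{Construction of the non-unique solutions}\label{sec:sub}

We now spend the energy $\cW$ in a wider cone. Fix $N$ large, and let
\[
\cC=\{0<t<\tau,\ |x|<Lt\},\qquad\Lambda(t)=L^{-d}t^{N+5},\qquad\omega(t)=\eps\Lambda(t).
\]
We choose $\eps$ small, then $L$ large, then $\tau$ small. The constants $C_0$ and $\kappa_0$ below do not depend on $\eps$ or $L$, once $\tau$ is small enough. The constants in $O(\cdot)$ may depend on both.

\subsection{Mixtures}

A \emph{mixture} consists of finitely many species with distinct entropy values $Y_k>0$, together with a state
\[
U=\big((\varrho_k,m_k)_k,\ \Sigma,\ Q\big),
\]
where $\Sigma$ is a symmetric matrix and $Q\in\R^d$. We put $\theta=\sum_kY_k\varrho_k$ and $h=H'(\theta)$. The state is \emph{pure} if only one species is present, with $m_k=\varrho_ku$ and
\[
\Sigma=\varrho_ku\otimes u,\qquad Q=\big(\tfrac12|u|^2+hY_k\big)m_k .
\]
In that case $\Sigma+pI$, $\frac12\tr\Sigma+H(\theta)$ and $Q$ are the momentum flux, the energy and the energy flux in \eqref{euler}. If all $\varrho_k>0$, put $u_k=m_k/\varrho_k$. We single out one species, with index $*$, and define
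\begin{equation}\label{Rq}
R=\Sigma-\sum_k\varrho_ku_k\otimes u_k,\qquad
q=Q-\sum_k\big(\tfrac12|u_k|^2+hY_k\big)m_k-\tfrac12(\tr R)u_*-Ru_* .
\end{equation}
The state is \emph{$M$-strict} if
\begin{equation}\label{strict}
\varrho_k>0,\qquad|u_k|<M,\qquad\tr R<\varrho_*,\qquad|q|<M\lambda_{\min}(R).
\end{equation}
Lemma \ref{lem:ci} turns strict states into pure ones, without changing $\theta$ or any of the balance laws. So we look for a strict mixture in $\cC$.

\subsection{The species}

We first round the entropies upwards to discrete values. Let $\delta_l=4^{-l}$, and consider the grid $Y_\circ+\delta_l\mathbb Z$. Choose $Y_\circ$ so that, for both streams, the level sets of $Y_i$ at all points of all these grids have measure zero. This excludes only countably many values of $Y_\circ$.

Let $P^l(Y)$ be the probability measure with mean $Y+2\delta_l$ that is carried by the (at most two) grid points adjacent to $Y+2\delta_l$. It is supported in $[Y+\delta_l,Y+3\delta_l]$. Define $t_l$ by $t_l^{N+6}=\delta_l$. For $t\in[t_{l+1},t_l]$, let $P_t(Y)$ be the affine interpolation in $t$ between $P^{l+1}(Y)$ and $P^l(Y)$. Its mean is $Y+\varsigma(t)$, where $\varsigma=O(t^{N+6})$ and $\varsigma'=O(t^{N+5})$.

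Let $\chi$ be nondecreasing. The function $\int\chi\,dP^l(Y)$ is the piecewise linear interpolant of $\chi$ on the grid, evaluated at $Y+2\delta_l$. Since $3\delta_{l+1}\le\delta_l$, it follows that
\begin{equation}\label{mono}
\chi_t(Y):=\int\chi\,dP_t(Y)\quad\text{is locally Lipschitz, nondecreasing in $t$ and in $Y$, and at least $\chi(Y)$.}
\end{equation}

In $\cC$, we introduce one species for each stream $i$ that is present and each atom $Y_k$ of $P_t(Y_i)$:
\[
\varrho_k=(1-\omega)\,\varrho_i\,P_t(Y_i)(\{Y_k\}),\qquad m_k=\varrho_kv_i .
\]
The species of the two streams are distinct, because $\bar Y^+\ne\bar Y^-$ at the origin. Fix a constant $Y_\flat>\bar Y^-(0,0)+1$, and put $Y_\sharp=2Y_\flat$. We add two hot species with these entropy values:
\begin{equation}\label{hot}
(\varrho_\flat,m_\flat)=\tfrac\omega2(\rho_0,m_0)+2(\rho_1,m_1),\qquad
(\varrho_\sharp,m_\sharp)=\tfrac\omega2(\rho_0,m_0)-(\rho_1,m_1).
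\end{equation}
The correction $(\rho_1,m_1)$ is chosen in the next subsection. The total density and momentum are $\rho_0+\rho_1$ and $m_0+m_1$. The purpose of \eqref{hot} is that
\[
\theta=(1-\omega)(\theta_0+\varsigma\rho_0)+\tfrac32\omega Y_\flat\rho_0
\]
does not depend on the correction. So $p=\theta^\gamma$ is already determined in $\cC$. Outside $\cC$ we put $p=p_0=\bar p$. In $\cC$, off $\tGa$,
\begin{equation}\label{pp0}
|p-p_0|\le C_0\eps\Lambda,\qquad\nabla_{t,x}(p-p_0)=O(\Lambda/t).
\end{equation}

\subsection{The conservation laws}

Put
\[
\Sigma=\Sigma_0+\Sigma_1-(p-p_0)I,\qquad Q=Q_0+Q_1,\qquad e_1=\Big(\frac1{\gamma-1}-\frac d2\Big)(p-p_0).
\]
The mixture, extended by the wave outside $\cC$, conserves mass, momentum and energy provided that
\begin{equation}\label{corr}
\begin{cases}
\p_t\rho_1+\dv m_1=0,\\
\p_tm_1+\dv\Sigma_1=-\cF,\\
\p_t\big(\tfrac12\tr\Sigma_1+e_1\big)+\dv Q_1=-\cG,
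\end{cases}
\end{equation}
with all unknowns vanishing outside $\cC$.

\begin{lem}\label{lem:corr}
For small $\eps$ and large $L$, system \eqref{corr} has a solution that vanishes outside $\cC$, is continuous off a closed null set, and satisfies in $\cC$
\[
\Sigma_1\ge\kappa_0\Lambda I,\qquad|\rho_1|\le\frac{C_0\Lambda}{L^2},\qquad|m_1|\le\frac{C_0\Lambda}L,\qquad|\Sigma_1|+|Q_1|=O(\Lambda),
\]
with $\kappa_0>0$.
\end{lem}

\begin{proof}
\emph{Step 1: removal of $\cF$.} Choose $d+2$ vectors $b_l\in\R^d$, with last components greater than $1$, such that the vectors $(1,b_l,\frac12|b_l|^2)$ form a basis of $\R^{d+2}$. Write
\[
(0,-\cF,0)=\sum_lF_l\,\big(1,b_l,\tfrac12|b_l|^2\big),
\]
and solve $(\p_t+b_l\cdot\nabla)n_l=F_l$ with zero initial data. Near the origin, each characteristic crosses $\tGa$ at most once, and transversally. So $n_l$ is negligible and continuous off $\tGa$, and it is supported in a cone that does not depend on $L$. The fields
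\[
\sum_ln_l\,\big(1,\ b_l,\ b_l\otimes b_l,\ \tfrac12|b_l|^2b_l\big)
\]
solve \eqref{corr} with $e_1$ and $\cG$ replaced by zero. They are $o(\Lambda)$, so it remains to treat the case $\cF=0$.

\emph{Step 2: a supersonic bubble.} Take
\[
\rho_1=\Delta\phi,\qquad m_1=-\nabla\p_t\phi,\qquad\Sigma_1=\p_t^2\phi\,I,\qquad\phi=b(t)\,\big(L^2t^2-|x|^2\big)_+^2 .
\]
The function $\phi$ is $C^{1,1}$, and the first two equations hold. The third equation becomes
\begin{equation}\label{divQ}
\dv Q_1=-\cG-\p_te_1-\tfrac d2\p_t^3\phi .
\end{equation}
Its right side has zero integral in $x$ if
\[
\frac d2\,\frac{d^2}{dt^2}\int\phi\,dx=\cW_1:=\cW-\int e_1\,dx .
\]
Since $\int\phi\,dx$ is a constant multiple of $b(t)(Lt)^{d+4}$, we achieve this by taking
\[
b(t)=c_d\,(Lt)^{-d-4}\int_0^t\!\!\int_0^{s}\cW_1(s')\,ds'\,ds,
\]
with a dimensional constant $c_d>0$. By \eqref{W} and \eqref{pp0}, for small $\eps$,
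\[
\tfrac12w_0\,t^{N+d+5}\le\cW_1\le2w_0\,t^{N+d+5}.
\]
When $N\ge8(d+4)$, the term in which the derivatives fall on the integral dominates in both $b'$ and $b''$. So $b,b',b''$ are positive, and
\[
b^{(l)}\asymp L^{-d-4}t^{N+3-l}\qquad(l=0,1,2),
\]
with constants independent of $\eps$ and $L$. In $\cC$, every term of $\p_t^2\phi$ is then nonnegative, and
\[
\p_t^2\phi\ge8bL^4t^2\gtrsim\Lambda,\qquad|\Delta\phi|\lesssim bL^2t^2\lesssim\frac\Lambda{L^2},\qquad
|\nabla\p_t\phi|\lesssim L^3(b't^3+bt^2)\lesssim\frac\Lambda L ,
\]
again with constants independent of $\eps$ and $L$.

\emph{Step 3: the energy flux.} The field $v$ transports $\tGa$, so $\p_te_1+\dv(e_1v)$ has no singular part there. By \eqref{pp0}, it is the sum of a function of size $O(\Lambda/t)$ and a density of size $O(\Lambda)$ on the sphere $|x|=Lt$. It follows that $\cW_1'=O(t^{N+d+4})$ and $b'''=O(t^N)$. Hence $\p_t^3\phi$ is a sum of the same kind. A density $f(t,x/|x|)$ on the sphere equals
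\[
\frac{d\,f}{Lt}\mathbf 1_{\cC}-\dv\Big(\frac{f\,x}{Lt}\mathbf 1_{\cC}\Big).
\]
With Proposition \ref{prop:spray}(4), the right side of \eqref{divQ} is therefore the divergence of a field of size $O(\Lambda)$, plus a function of size $O(\Lambda/t)$ with zero integral. Both vanish outside $\cC$. We invert the divergence on the last function with Bogovskii's operator on the ball $|x|<Lt$; see \cite[Section III.3]{Ga}. Its kernel is $O(|x-x'|^{1-d})$. So it produces a field of size $O(\Lambda)$ that vanishes outside the ball and is continuous for $t\notin\{t_l\}$.

The discontinuities of the solution lie on $\tGa$, on $\p\cC$, on the slices $t=t_l$, and on the radial segments that end on $\tGa\cap\p\cC$.
\end{proof}

\subsection{Strictness and the entropy inequalities}

Reduce $\eps$ so that $C_0\eps\le\kappa_0/4$ in \eqref{pp0}. For large $L$, the hot species satisfy $\varrho_k\ge\eps\Lambda/C_0$ and $|m_k|\le C_0\Lambda/L$, with a larger $C_0$; here we use that $m_0\to0$ at the origin. We take $L$ so large that their velocities are at most $1$ and
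\[
\frac{|m_\flat|^2}{\varrho_\flat}+\frac{|m_\sharp|^2}{\varrho_\sharp}\le\frac{2C_0^3\Lambda}{\eps L^2}\le\frac{\kappa_0}4\Lambda .
\]
By \eqref{totals} and \eqref{Rq},
\[
R=R_0+\omega\sum_i\varrho_iv_i\otimes v_i+\Sigma_1-(p-p_0)I-\sum_{k=\flat,\sharp}\varrho_ku_k\otimes u_k\ \ge\ \frac{\kappa_0}2\Lambda I ,
\]
and $R-R_0=O(\Lambda)$. The carrier has at most four species at each point. We take one with $\varrho_*>\varrho_\rc/5$, so that $u_*=v_\rc$ and $\tr R<\varrho_*$. Compare \eqref{Rq} with the definition of $Q_0$. Each of $Q_1$, $\omega$, $\varsigma$, $h-h_0$, $R-R_0$ and the flux of the hot species is $O(\Lambda)$, so $q=O(\Lambda)$. Thus the mixture is $M$-strict throughout $\cC$, with one constant $M$.

Let $\chi$ be smooth and nondecreasing. Define the space-time current $\mathcal J_\chi=\sum_k\chi(Y_k)(\varrho_k,m_k)$ in $\cC$, and $\mathcal J_\chi=\bar\rho\chi(\bar Y)(1,\bar u)$ outside $\cC$. Then
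\[
\mathcal J_\chi=\sum_i\widetilde\chi(t,x,Y_i)\,\varrho_i\,(1,v_i)+\big(2\chi(Y_\flat)-\chi(Y_\sharp)\big)(\rho_1,m_1),
\]
where $\widetilde\chi=\chi(Y)$ outside $\cC$, and
\[
\widetilde\chi=(1-\omega)\chi_t(Y)+\tfrac\omega2\big(\chi(Y_\flat)+\chi(Y_\sharp)\big)\quad\text{in }\cC .
\]
The term with $(\rho_1,m_1)$ is divergence free. By \eqref{mono} and the choice of $Y_\flat$, the function $\widetilde\chi$ in $\cC$ is nondecreasing in $t$ and $Y$, and is at least $\chi(Y)$, on the range of the $Y_i$. The streams enter $\cC$ and never leave it. By Proposition \ref{prop:spray}(2), $\widetilde\chi(t,x,Y_i)$ is therefore nondecreasing along each stream, including across $\p\cC$ and $\tGa$. Hence
\begin{equation}\label{J}
\dv_{t,x}\mathcal J_\chi\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}}

Remove from $\cC$ the null set in Lemma \ref{lem:corr}, the boundary of $\{\varrho_\rs>0\}$, and the sets where some $Y_i$ lies on one of the two grids in use. What remains is open and has full measure. On it, the mixture is continuous and its list of species is locally constant. Cover it, up to a null set, by countably many disjoint open cubes. We take them so small that the list of species and the index $*$ are fixed on the closure of each cube.

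Apply Lemma \ref{lem:ci} in each cube. The perturbations are uniformly bounded and have disjoint supports, so their sum also solves the linear system \eqref{linsys}. We obtain a state that is pure almost everywhere in $\cC$. It has the same $\theta$ as the mixture, the same divergences of the mass, momentum and energy currents, and the same $\dv_{t,x}\mathcal J_\chi$.

A pure state defines $Y=Y_k$, $\rho=\theta/Y_k$, $u$ and $p=\theta^\gamma$. We extend these by the wave outside $\cC$. Then \eqref{euler} holds by \eqref{corr}, and the entropy inequalities hold by \eqref{J}. The fields are bounded, so the vertex of the cone is a removable point and the initial data are unchanged. The values $Y_k$ and $\theta$ stay in a compact subset of $(0,\infty)$, and $|u|\le3M+1$ in $\cC$. Different choices in Lemma \ref{lem:ci} give different solutions, because the $Y_k$ are distinct. Returning to the original frame only enlarges $L$. \qed

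\appendix

\section{The linear transmission problem}

\begin{lem}\label{lem:lin}
Consider \eqref{lin} near the origin, with piecewise smooth coefficients. Assume that $\mathsf G=\rho^\pm I$ and $\kappa=\kappa^\pm$ at the origin, on the two sides, with $\rho^\pm,\kappa^\pm>0$. Assume that the data are supported in $\{|a|\le2t\}$, and that their $Z$-derivatives of order at most $N/4$ are $O(t^N)$. There are $c_1$ and $K$ such that, for all large $N$, there is a pair $(\zeta,\pi)$ supported in $\{|a|\le c_1t\}$ with these properties:
\begin{enumerate}
\item it is piecewise $C^5$, and its derivatives up to order $5$ are $O(t^{N-K})$;
\item it satisfies the conditions on $z=0$ exactly;
\item it satisfies the two equations up to errors that are $O(t^{N+10})$ in $C^1$ on each side.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_1>3$ exceed both speeds $(\rho^\pm\kappa^\pm)^{-1/2}$. Write $f\in\cS^m$ if $f$ is supported in $\{|a|\le c_1t\}$ and
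\[
\|Z^\alpha f(t)\|_{L^2(\{\pm z>0\})}\lesssim t^m
\]
for all $\alpha$ up to a sufficiently high order. The argument has a number of steps that does not depend on $N$, and each step uses a number of derivatives that does not depend on $N$. So the available order suffices when $N$ is large, and all powers of $t$ that occur are integrable at $0$.

The derivatives $\p_t$ and $\p_y$ lower $m$ by one, and integration in time raises it by one. Multiplication by a piecewise smooth function preserves $m$. It raises $m$ by one if the function vanishes at the origin from both sides. After rescaling, Sobolev's inequality gives
\begin{equation}\label{sob}
|\p^\alpha f|\lesssim t^{m-(d+2)/2-3|\alpha|}\qquad\text{for }f\in\cS^m .
\end{equation}

\emph{Frozen coefficients.} Let $(F_1,F_2)\in\cS^{m-1}\times\cS^m$. With zero initial data, solve
\[
\rho^\pm\p_t\mathsf u+\nabla\pi'=F_1,\qquad\kappa^\pm\p_t\pi'+\dv\mathsf u=\p_tF_2
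\]
in the sense of distributions on $\R^d$. This includes the conditions $\jump{\pi'}=\jump{\mathsf u_z}=0$. The spatial operator is skew-adjoint on $L^2$ with the weights $\rho^\pm,\kappa^\pm$, and it commutes with $\p_t$ and $\p_y$. Duhamel's formula gives
\[
\|\p_t^i\p_y^\alpha(\mathsf u,\pi')\|_{L^2}\lesssim t^{m-i-|\alpha|}.
\]
Finite speed of propagation gives the support condition. Normal derivatives on each side are estimated by induction on their number, from
\[
\p_z\pi'=F_{1,z}-\rho^\pm\p_t\mathsf u_z,\qquad
\p_z\mathsf u_z=\p_tF_2-\kappa^\pm\p_t\pi'-\dv_y\mathsf u_y,\qquad
\rho^\pm\mathsf u_y=\int_0^t(F_{1,y}-\nabla_y\pi').
\]
Thus $(\mathsf u,\pi')\in\cS^m$. The field $\zeta=\int_0^t\mathsf u$ satisfies $\kappa^\pm\pi'+\dv\zeta=F_2$. So
\begin{equation}\label{frozen}
\pi'\in\cS^m,\qquad\zeta\in\cS^{m+1},\qquad\nabla\zeta_z\in\cS^m .
\end{equation}

\emph{One step of the iteration.} Put
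\[
\pi=\pi'+\pi'',\qquad\pi''=\mathbf 1_{z>0}\,\mathsf b(t,y)\,\zeta_z(t,y,-z).
\]
Then $\jump{\zeta_z}=0$ and $\jump\pi=\mathsf b\zeta_z^-$. By \eqref{frozen}, $\pi''\in\cS^{m+1}$ and $\nabla\pi''\in\cS^m$. The pair $(\zeta,\pi)$ solves the two equations of \eqref{lin} with sources $(F_1,F_2)$, up to the errors
\[
(\mathsf G-\rho^\pm I)\p_t^2\zeta+\nabla\pi''-L_1(\pi,\zeta,\p_t\zeta)\in\cS^m,\qquad
(\kappa-\kappa^\pm)\pi'+\kappa\pi''-L_2\zeta\in\cS^{m+1}.
\]
So one step improves the error from $\cS^{m-1}\times\cS^m$ to $\cS^m\times\cS^{m+1}$.

\emph{Conclusion.} Let $\chi_2\in C_c^\infty(-1,1)$ with $\chi_2(0)=1$. The pair
\[
(\zeta,\pi)=\mathbf 1_{z>0}\,\chi_2(z/t^3)\,(g_1e_z,\ g_2)
\]
satisfies the conditions on $z=0$, and leaves an error in $\cS^{N-4}\times\cS^{N-3}$. Correct it by $d+20$ steps of the iteration, and apply \eqref{sob}.
\end{proof}

\section{Convex integration}

We follow the Baire category scheme of \cite{DS1,DS2}. As in \cite{Ma}, the point is that any two states of the constraint set are joined by a plane wave. The notation is that of Section \ref{sec:sub}.

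\begin{lem}\label{lem:ci}
Let $O\subset\R^{1+d}$ be an open cube, with $d\ge2$. Let $U_0$ be a continuous $M$-strict state on $\overline O$, with fixed species. There are infinitely many $U\in L^\infty(O)$ that are pure almost everywhere, with $|u|\le3M+1$ and the same $\theta$ as $U_0$, such that $U-U_0$, extended by zero, solves
\begin{equation}\label{linsys}
\p_t\varrho_k+\dv m_k=0\ \ \text{for all }k,\qquad\p_t\sum_km_k+\dv\Sigma=0,\qquad\tfrac12\p_t\tr\Sigma+\dv Q=0
\end{equation}
in $\R^{1+d}$.
\end{lem}

\begin{proof}
Let $\mathcal K_\theta$ be the compact set of pure states with a given $\theta$ and $|u|\le3M+1$. It lies in a translate of the linear space $\mathcal Z=\{\sum_kY_k\varrho_k=0\}$, and it depends continuously on $\theta$. Let $\mathcal U_\theta$ be the interior of its convex hull, taken in that translate.

\emph{Step 1: strict states lie in $\mathcal U_\theta$.} Conditions \eqref{strict} are open, so it suffices to show that a strict state lies in the convex hull. Put $\lambda=\lambda_{\min}(R)$, write $q=|q|e$ with $|e|=1$, and let $A=1+2|q|/\lambda$. Diagonalize
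\[
R-\lambda e\otimes e=\sum_lr_l\,e'_l\otimes e'_l,\qquad r_l\ge0,\quad|e_l'|=1 .
\]
Distribute the mass of species $*$ over velocities as follows: $\frac\lambda{A(A+1)}$ at $u_*+Ae$, $\frac\lambda{A+1}$ at $u_*-e$, $\frac{r_l}2$ at each of $u_*\pm e_l'$, and the rest at $u_*$. The rest is positive, because $\tr R<\varrho_*$. For $u'=u-u_*$, the moments of $u'$, $u'\otimes u'$ and $\frac12|u'|^2u'$ are $0$, $R$ and $q$. Give every other species its velocity $u_k$. Assign to a mass $\varrho$ of species $k$ the weight $Y_k\varrho/\theta$. These weights sum to one, and by \eqref{Rq} they express the state as a convex combination of points of $\mathcal K_\theta$.

\emph{Step 2: plane waves.} Let $\mathcal A(\varpi,\xi)$ be the symbol of \eqref{linsys} on $\mathcal Z$. Take two points of $\mathcal K_\theta$ with velocities $u$ and $u'$. Choose $\xi\ne0$ orthogonal to $u-u'$, and put $\varpi=-u\cdot\xi$. For both states, the left sides of \eqref{linsys} have the symbol $(0,0,h\theta\,u\cdot\xi)$. So their difference $\bar U$ lies in the kernel of $\mathcal A(\varpi,\xi)$.

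When $\xi\ne0$, the map $\mathcal A$ is onto: take $\varrho_k=0$ and choose $m_k$, $\Sigma$ and $Q$ in turn. The matrix
\[
\mathcal B=\det(\mathcal A\mathcal A^\top)\,I-\mathcal A^\top\operatorname{adj}(\mathcal A\mathcal A^\top)\,\mathcal A
\]
is a homogeneous polynomial of some even degree $2r$. It satisfies $\mathcal A\mathcal B=0$, and $\mathcal B(\varpi,\xi)\bar U$ is a nonzero multiple of $\bar U$. Let $\varphi$ be a smooth cutoff. Apply a suitable multiple of $l^{-2r}\mathcal B(\p)$ to $\bar U\varphi\cos l(\varpi t+\xi\cdot x)$. This gives smooth, compactly supported, $\mathcal Z$-valued solutions of \eqref{linsys} of the form
\[
\bar U\varphi\cos l(\varpi t+\xi\cdot x)+O(1/l).
\]

\emph{Step 3: perturbations.} Let $U\in\mathcal U_\theta$. By Carath\'eodory's theorem, $U=\sum_{i=0}^D\alpha_iU^i$ with $U^i\in\mathcal K_\theta$ and $D=\dim\mathcal Z$. We may assume that $\alpha_0$ is the largest weight. For some $i$, we have $\alpha_i|U^i-U^0|\ge\dist(U,\mathcal K_\theta)/D$. The points $U\pm\alpha_i(U^i-U^0)$ lie in the convex hull. So the segment with endpoints $U\pm\frac12\alpha_i(U^i-U^0)$ lies in $\mathcal U_\theta$.

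Let $\mathcal X_0$ be the set of functions $U_0+V$ with values in $\mathcal U_{\theta(t,x)}$, where $V\in C_c^\infty(O;\mathcal Z)$ solves \eqref{linsys}. It contains $U_0$, by Step 1. Given $U\in\mathcal X_0$, the segment found at a point remains admissible near that point, by continuity. Add the waves of Step 2 on finitely many small disjoint balls that cover most of $O$. This gives $U_l\in\mathcal X_0$ with
\begin{equation}\label{pert}
U_l\rightharpoonup U,\qquad\liminf_{l\to\infty}\|U_l-U\|_{L^2}^2\ge c\int_O\dist(U,\mathcal K_\theta)^2,
\end{equation}
where $c>0$ does not depend on $U$.

\emph{Step 4: conclusion.} The weak $L^2$ closure $\mathcal X$ of $\mathcal X_0$ is compact and metrizable. The identity map from $\mathcal X$ to strong $L^2$ is a pointwise limit of mollifications, which are continuous on $\mathcal X$. So its points of continuity form a residual set. By \eqref{pert} and a diagonal argument, each such point takes values in $\mathcal K_\theta$ almost everywhere. The set $\mathcal X$ is convex and has more than one point, so it has no isolated points. The residual set is therefore infinite.
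\end{proof}

\end{document}
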